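\documentclass[10pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{appendixtheorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{openproblem}[theorem]{Open Problem}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\newcommand{\distPos}{\operatorname{d}_+}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\textup{(W)}}
\setlist[enumerate]{leftmargin=*}
\setlist[itemize]{leftmargin=*}
\numberwithin{equation}{section}

\begin{document}

\title[Mean Ergodic Positive Operators]{Weak Almost Periodicity of Mean Ergodic Positive Operators: KB-Spaces and Additive Norms}
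\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study on which Banach lattices every positive, power bounded and mean ergodic operator is weakly almost periodic. Reflexive spaces and $L^1$-spaces have this property, and Gerlach and Gl\"uck proved that a countably order complete lattice which has it is a KB-space. We settle the converse in the negative: the property fails on $L^p(L^1)$, on $L^1(L^p)$ and on the Lorentz space $L^{p,1}$ for all $1<p<\infty$. We also show that countable order completeness cannot be omitted from their theorem.

In the positive direction we prove that it suffices for the norm to be additive on the singular part of the bidual cone, and we obtain a second criterion by asymptotic domination. This leads to necessary and sufficient conditions for Orlicz spaces, variable exponent spaces, mixed norm spaces and the Lorentz spaces $\Lambda_\varphi$.
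\end{abstract}

\maketitle

\section{Introduction}

An operator whose orbits are relatively weakly compact is called \emph{weakly almost periodic}. Every such operator is power bounded and mean ergodic. This article is about the converse implication for positive operators. We say that an ordered Banach space $X$ has \emph{property} \W{} if
\begin{quote}
every positive, power bounded and mean ergodic operator on $X$ is weakly almost periodic.
\end{quote}
On such a space, convergence of the Ces\`aro means of a positive power bounded operator already gives access to the Jacobs--de Leeuw--Glicksberg decomposition. Our results fall into two groups.

\subsubsection*{(1) The KB-space problem}
Reflexive spaces trivially have \W. By a theorem of Komorn\'{\i}k \cite{Komornik} and of Kornfeld and Lin \cite{KornfeldLin}, mean ergodic positive contractions on $L^1$ are weakly almost periodic; see also \cite[Section~3.1]{Emelyanov} for the $L^1$-theory. An example of Sine \cite{Sine} shows that \W{} can fail on $C(K)$.

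The question which Banach lattices have \W{} is recorded as open by Gerlach and Gl\"uck in \cite[Introduction]{GG}. They constructed counterexamples on $c_0$ and $\ell^\infty$ and deduced that a countably order complete Banach lattice with \W{} is a KB-space. KB-spaces are the natural common generalisation of reflexive lattices and $L^1$-spaces, and their theorem leaves open whether all of them have \W.

In Section~\ref{sec:negative} we show that the answer is negative, even for classical function spaces and even for surjective lattice isometries. In the appendix we show that there is also a Banach lattice with \W{} which is not a KB-space. So neither property implies the other.

\subsubsection*{(2) Criteria via additive norms and asymptotic domination}
To find out what does produce \W{} we use the approach of Gl\"uck and Wolff \cite{GW}. They obtain weak compactness by asymptotically dominating an orbit by a single vector \cite[Lemma~2.2.6 and Corollary~2.2.7]{GW}. Where no such vector is given, they take weak${}^*$ limits in the bidual, split them by the band projection and exploit additivity of the norm on the cone \cite[Lemma~4.4.4 and Corollary~4.5.5]{GW}.

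Property \W{} is not considered in \cite{GW}. We apply the bidual argument to limits of the orbit taken \emph{backwards in time}, rather than to limits of the means. Additivity is then needed only on the band complementary to $X$ in $X''$ (Theorem~\ref{thm:bidual}). Together with a domination theorem (Theorem~\ref{thm:domination}) and the counterexamples, this gives the following classification.
\begin{itemize}
\item An Orlicz space or a variable exponent space has \W{} if and only if its norm is order continuous (Corollary~\ref{cor:orlicz}).
\item For $1<p<\infty$ and any Banach lattice $E$, the space $\ell^p(E)$ has \W{} if and only if $E$ is reflexive (Theorem~\ref{thm:lp-sum}).
\item For $p,q\in[1,\infty)$, the space $L^p(L^q)$ has \W{} if and only if $p=q=1$ or $p,q>1$ (Corollary~\ref{cor:mixed}).
\item A Lorentz space $\Lambda_\varphi$ has \W{} if and only if $\varphi$ satisfies an explicit growth condition at $0$ (Theorem~\ref{thm:lorentz}).
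\end{itemize}
We do not obtain a single criterion that is necessary and sufficient on all Banach lattices; see Open Problem~\ref{prob}.

\subsubsection*{Organisation of the paper}
Section~\ref{sec:prelim} fixes the terminology and contains the lemma on backward orbits. The sufficient conditions are proved in Section~\ref{sec:positive}. Section~\ref{sec:negative} contains the counterexamples and the classification theorems that depend on them. The appendix treats a space of continuous functions with few operators.

\section{Preliminaries and basic notions}\label{sec:prelim}

\subsection{Preliminaries}

All spaces are real, all measures are $\sigma$-finite, and a Banach space $X$ is regarded as a subspace of its bidual $X''$. The unit vectors in a sequence space are denoted by $e_n$.

\subsubsection*{Ordered Banach spaces}
We use the terminology of \cite{GW} and always assume that the closed cone $X_+$ of an ordered Banach space $X$ is generating and normal. We write $\distPos(x)=\dist(x,X_+)$; in a Banach lattice this equals $\|x_-\|$. A family $(g_t)$ in $X_+$ \emph{asymptotically dominates} a family $(f_t)$ in $X_+$ if $\distPos(g_t-f_t)\to0$ as $t\to\infty$.

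The space $X$ is a \emph{projection band in its bidual} if there is a projection $P$ on $X''$ with range $X$ such that $P$ and $\id-P$ are positive. In this case we call
\[
X^{\mathrm s}_+:=X''_+\cap\ker P
\]
the \emph{singular cone} of $X$.

\subsubsection*{KB-spaces}
A Banach lattice $X$ is a \emph{KB-space} if every norm bounded increasing sequence converges. This holds if and only if no closed sublattice of $X$ is lattice isomorphic to $c_0$, and if and only if $X$ is a projection band in its bidual. The singular cone then consists of the positive elements of $X''$ that are disjoint from $X$. In a KB-space the norm is order continuous, order intervals are weakly compact and closed ideals are projection bands. For these facts see \cite[Section~2.4]{MN}. We shall use the following result.

\begin{theorem}[{Gerlach and Gl\"uck \cite[Theorem~3.3]{GG}}]\label{thm:GG}
A countably order complete Banach lattice with \W{} is a KB-space.
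\end{theorem}

\subsubsection*{Operators and orbits}
The Ces\`aro means of an operator $T$ are $A_N=\frac1N\sum_{n=0}^{N-1}T^n$, and $T$ is \emph{mean ergodic} if they converge strongly.

We need Grothendieck's lemma \cite[Chapter~XIII]{Diestel}: a set is relatively weakly compact if, for each $\varepsilon>0$, it lies within distance $\varepsilon$ of a relatively weakly compact set.

We call an ordered Banach space $Y$ a \emph{positive retract} of $X$ if there are positive operators $J\colon Y\to X$ and $R\colon X\to Y$ with $RJ=\id_Y$.

\begin{lemma}\label{lem:retract}
Property \W{} passes to positive retracts.
\end{lemma}
\begin{proof}
Let $T$ be positive, power bounded and mean ergodic on $Y$. Since $(JTR)^n=JT^nR$ for $n\ge1$, the operator $JTR$ on $X$ has the same three properties. If it is weakly almost periodic, then so is $T$, because $T^n=R(JTR)^nJ$.
\end{proof}

\subsection{Mean faithful cones and backward orbits}

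The first of the following notions is the norm version of Lorentz's almost convergence \cite{Lorentz}. The second isolates the consequence of additivity that our proofs use.

\begin{definition}
Let $Z$ be a Banach space.
\begin{enumerate}[label=(\alph*)]
\item A sequence $(z_n)_{n\in\N_0}$ in $Z$ \emph{almost converges} to $z\in Z$ if
\[
\lim_{N\to\infty}\ \sup_{m\in\N_0}\Big\|\frac1N\sum_{n=m}^{m+N-1}z_n-z\Big\|=0 .
\]
\item A cone in $Z$ is \emph{mean faithful} if every sequence $(z_n)$ in this cone which almost converges to $0$ satisfies $\inf_n\|z_n\|=0$.
\end{enumerate}
\end{definition}

A cone is clearly mean faithful if the norm is additive on it up to a constant, that is, if there is $\gamma>0$ such that
\begin{equation}\label{eq:additive}
\|z_1+\dots+z_N\|\ge\gamma\,(\|z_1\|+\dots+\|z_N\|)
\end{equation}
for all $N$ and all $z_1,\dots,z_N$ in the cone.

Let $T$ be an operator with $M:=\sup_n\|T^n\|<\infty$ and suppose that $A_Nx\to y$. Then $Ty=y$, and hence
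\begin{equation}\label{eq:windows}
\Big\|\frac1N\sum_{n=m}^{m+N-1}T^nx-y\Big\|=\|T^m(A_Nx-y)\|\le M\|A_Nx-y\| .
\end{equation}
So the orbit of $x$ almost converges to $y$. The next lemma carries this over to the bidual. Measuring weak non-compactness in $X''/X$ is a standard device; see for instance \cite{GST}.

\begin{lemma}\label{lem:backward}
Let $T$ be a power bounded operator on a Banach space $X$ and let $x\in X$. Assume that $A_Nx\to y$, but that the orbit of $x$ is not relatively weakly compact. Then the weak${}^*$ closure of this orbit in $X''$ contains a sequence $(z_j)_{j\in\N_0}$ with the following properties:
\begin{enumerate}[label=(\alph*)]
\item $T''z_{j+1}=z_j$ for all $j$.
\item $\inf_j\dist(z_j,X)>0$.
\item $(z_j)$ almost converges to $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M=\sup_n\|T^n\|$. The orbit is bounded and not relatively weakly compact, so its weak${}^*$ closure contains a point $z_0\notin X$. Choose an ultrafilter $\mathcal U$ on $\N_0$ along which $T^nx$ converges weak${}^*$ to $z_0$. As $z_0\notin X$, the ultrafilter is free. Thus we can define
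\[
z_j:=\text{weak}^*\text{-}\lim_{n\to\mathcal U}T^{n-j}x\qquad(j\in\N_0).
\]
Assertion~(a) follows from the weak${}^*$ continuity of $T''$. Since $(T'')^j$ maps $z_j$ to $z_0$ and $X$ into $X$, we have $\dist(z_0,X)\le M\dist(z_j,X)$, which gives~(b).

Finally, $\frac1N\sum_{j=m}^{m+N-1}z_j$ is a weak${}^*$ limit of averages of $N$ consecutive terms of the orbit. By \eqref{eq:windows} its distance to $y$ is at most $M\|A_Nx-y\|$. This proves~(c).
\end{proof}

\section{Sufficient conditions for weak almost periodicity}\label{sec:positive}

\subsection{Additivity on the singular cone}

Our first theorem treats the two classical cases by one argument. For a reflexive space the singular cone is $\{0\}$, and for an $L^1$-space the norm is additive on it.

\begin{theorem}\label{thm:bidual}
Let $X$ be an ordered Banach space which is a projection band in its bidual. Assume that $X^{\mathrm s}_+$ is mean faithful; this holds, in particular, if $X^{\mathrm s}_+$ satisfies \eqref{eq:additive}.

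If $T$ is positive and power bounded and if $(A_Nx)$ converges for a vector $x\in X_+$, then the orbit of $x$ is relatively weakly compact. In particular, $X$ has \W.
\end{theorem}
\begin{proof}
Let $y=\lim_NA_Nx$ and suppose that the orbit is not relatively weakly compact. Take $(z_j)$ from Lemma~\ref{lem:backward}. The cone $X''_+$ is weak${}^*$ closed and contains the orbit, so $z_j\ge0$.

Let $P$ be the band projection onto $X$. The vectors $s_j:=z_j-Pz_j$ lie in $X^{\mathrm s}_+$ and almost converge to $y-Py=0$. On the other hand, $\|s_j\|\ge\dist(z_j,X)$ is bounded away from $0$. This contradicts mean faithfulness. Property \W{} follows since $X_+$ is generating.
\end{proof}

Following \cite{GW}, we call $X$ an \emph{AN-space} if its norm is additive on $X_+$.

\begin{corollary}\label{cor:AN}
Every AN-space which is a projection band in its bidual has \W. In particular, the self-adjoint part of the predual of a von Neumann algebra has \W.
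\end{corollary}
\begin{proof}
If the norm is additive on $X_+$, then it is additive on $X''_+$ by \cite[Proposition~4.2.3(c)]{GW}. So Theorem~\ref{thm:bidual} applies. Preduals are AN-spaces and projection bands in their biduals; see \cite[Sections~2.1 and~4.2]{GW}.
\end{proof}

Mean ergodicity of Markov semigroups on preduals was studied in \cite{EW}. Note that the corollary requires neither contractivity nor complete positivity.

The singular cone can satisfy \eqref{eq:additive} even though $X_+$ is far from doing so. This happens for the following spaces.

\begin{corollary}\label{cor:orlicz}
Let $X$ be an Orlicz space $L^\Phi(\Omega,\mu)$ or a variable exponent space $L^{p(\cdot)}(\Omega,\mu)$. The following assertions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $X$ has \W.
\item The norm of $X$ is order continuous.
\end{enumerate}
\end{corollary}

Assertion~(ii) holds whenever $\Phi$ satisfies the $\Delta_2$-condition, respectively whenever the exponent $p(\cdot)\ge1$ is bounded. Non-reflexive examples include $L\log L$ on $(0,1)$ and the spaces $L^1\cap L^2$ and $L^1+L^2$ on $\R$.

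For the proof we need the next lemma. For Orlicz spaces, additivity of the norm on positive singular functionals goes back to And\^o \cite{Ando}; we give a short argument that covers both classes of spaces.

\begin{lemma}\label{lem:modular}
Let $X$ be a Banach function space over $(\Omega,\mu)$ which is a KB-space and contains a strictly positive function $u$. Identify $X'$ with the associate function space. Assume that there are $c>0$ and a measurable map $\Psi\colon\Omega\times[0,\infty)\to[0,\infty]$ with $\Psi(\cdot,0)=0$ such that $I(g):=\int\Psi(\omega,g(\omega))\dx\mu(\omega)$ satisfies
\[
\|g\|_{X'}\le c\ \Longrightarrow\ I(g)\le1\ \Longrightarrow\ \|g\|_{X'}\le1/c
\]
for all measurable $g\ge0$. Then $X^{\mathrm s}_+$ satisfies \eqref{eq:additive} with $\gamma=c^2$.
\end{lemma}
\begin{proof}
Let $s_1,\dots,s_N\in X^{\mathrm s}_+$ and $s=\sum_js_j$. Take $g_1,\dots,g_N\in X'_+$ of norm at most $c$ and set $g=\max_jg_j$. Then $I(g)\le N$.

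We have $s\wedge u=0$ in $X''$. By the Riesz--Kantorovich formula there are $0\le h_n\le g$ with
\[
\langle s,g-h_n\rangle+\int uh_n\dx\mu\to0 .
\]
Put $F_n=\{h_n>g/2\}$. Then $g\one_{\Omega\setminus F_n}\le2(g-h_n)$ and $g\one_{F_n}\le2h_n$, so
\[
\langle s,g\one_{F_n}\rangle\to\langle s,g\rangle\qquad\text{and}\qquad\int_{F_n}ug\dx\mu\to0 .
\]
The finite measure $\Psi(\cdot,g)\dx\mu$ is absolutely continuous with respect to $ug\dx\mu$. Hence $I(g\one_{F_n})\to0$, and so $\|g\one_{F_n}\|_{X'}\le1/c$ for large $n$. It follows that
\[
\sum_j\langle s_j,g_j\rangle\le\langle s,g\rangle\le\|s\|/c .
\]
Taking the supremum over $g_1,\dots,g_N$ gives $c\sum_j\|s_j\|\le\|s\|/c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orlicz}]
The space $X$ is order complete, so (i) implies (ii) by Theorem~\ref{thm:GG}.

Assume (ii). Since $X$ has the Fatou property, it is a KB-space, and its dual is its associate space. Up to equivalence of norms, this is the Orlicz space of the complementary Young function \cite[Section~4.8]{BS}, respectively the space with the conjugate exponent \cite[Sections~2.7 and~3.2]{DHHR}. In both cases the positive part of the unit ball of the Luxemburg norm has the form $\{g\ge0: I(g)\le1\}$. Thus Lemma~\ref{lem:modular} and Theorem~\ref{thm:bidual} yield~(i).
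\end{proof}

\subsection{Asymptotic domination by fixed vectors}

If the cone of a Banach lattice is itself mean faithful, we can say more: up to an arbitrarily small error, the orbit is asymptotically dominated by a multiple of its Ces\`aro limit. This extends the familiar picture on $L^1$ (cf.\ \cite{Komornik,KornfeldLin}), and it is the form in which we shall treat Lorentz spaces.

\begin{theorem}\label{thm:domination}
Let $X$ be a Banach lattice whose cone is mean faithful. Let $T$ be positive and power bounded, let $x\in X_+$ and assume that $A_Nx\to y$. Then
\[
\lim_{c\to\infty}\ \limsup_{n\to\infty}\ \distPos(cy-T^nx)=0,
\]
and the orbit of $x$ is relatively weakly compact. Moreover, $X$ is a KB-space with \W.
\end{theorem}
\begin{proof}
The unit vectors of $c_0$ almost converge to $0$. So $X$ contains no sublattice isomorphic to $c_0$ and is a KB-space. The closed ideal $B$ generated by $y$ is therefore a projection band. Let $Q$ be the band projection with kernel $B$, and let $M=\sup_n\|T^n\|$.

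By \eqref{eq:windows} the positive sequence $(QT^nx)$ almost converges to $Qy=0$. Given $\varepsilon>0$, mean faithfulness yields $m$ with $\|QT^mx\|<\varepsilon$. The vector $v=T^mx-QT^mx$ lies in $B_+$, so $\|(v-cy)_+\|<\varepsilon$ for all sufficiently large $c$. For such $c$ set $r=QT^mx+(v-cy)_+$. Then $r\ge0$, $\|r\|<2\varepsilon$ and $T^mx\le cy+r$. Since $Ty=y$, we obtain
\[
T^nx\le cy+T^{n-m}r\qquad(n\ge m).
\]
Hence $\distPos(cy-T^nx)=\|(T^nx-cy)_+\|\le2M\varepsilon$ for $n\ge m$, which is the first assertion.

It also follows that $T^nx$ has distance at most $2M\varepsilon$ from the weakly compact interval $[0,cy]$ for $n\ge m$. By Grothendieck's lemma the orbit is relatively weakly compact, and \W{} follows.
\end{proof}

\subsection{Semigroups and dominated semigroups}

Both theorems concern individual orbits, which makes the passage to continuous time easy. We combine it with a domination statement. In \cite[Theorem~3.1.1(a)]{GW} weak almost periodicity of a dominated semigroup is derived from \emph{almost periodicity} of the dominating one. On our spaces, boundedness and mean ergodicity suffice.

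\begin{corollary}
Let $X$ be as in Theorem~\ref{thm:bidual} or Theorem~\ref{thm:domination}. Let $(T_t)$ and $(S_t)$ be positive semigroups on $X$, either both indexed by $\N_0$ or both $C_0$-semigroups. Assume that $(T_t)$ is bounded and mean ergodic.
\begin{enumerate}[label=(\alph*)]
\item All orbits of $(T_t)$ are relatively weakly compact.
\item If $(T_tx)$ asymptotically dominates $(S_tx)$ for each $x\in X_+$, then all orbits of $(S_t)$ are relatively weakly compact.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Only continuous time remains to be treated. Let $M=\sup_t\|T_t\|$, $x\in X_+$ and $x_h=\frac1h\int_0^hT_sx\dx s$ for $h>0$. The means
\[
\frac1N\sum_{n=0}^{N-1}T_{nh}x_h=\frac1{Nh}\int_0^{Nh}T_sx\dx s
\]
converge, so $\{T_{nh}x_h:n\in\N_0\}$ is relatively weakly compact. For $nh\le t<(n+1)h$ we have $\|T_tx-T_{nh}x_h\|\le2M\sup_{s\le h}\|T_sx-x\|$. This bound tends to $0$ with $h$, so Grothendieck's lemma applies.

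(b) Normality of the cone and the uniform boundedness principle show that $(S_t)$ is bounded. Order intervals in $X$ are weakly compact by \cite[Proposition~2.1.6]{GW}. On such spaces, a positive semigroup that is asymptotically dominated by a bounded mean ergodic one is mean ergodic \cite[Theorem~3.2.6]{GW}. Now apply~(a) to $(S_t)$.
\end{proof}

\section{Counterexamples and classification theorems}\label{sec:negative}

\subsection{Shifts on $\ell^1$-sums}

Lemma~\ref{lem:backward} indicates what a counterexample has to look like. The orbit must contain a set that is not relatively weakly compact, while the norm must be far from additive on long runs of consecutive terms. The simplest way to arrange this is as follows.

Let $\|\cdot\|_0$ be a translation invariant lattice norm on the finitely supported sequences on $\Z$, with $\|e_0\|_0=1$. Set $\psi(N)=\|e_1+\dots+e_N\|_0$ and $D_k=\{2^k,\dots,2^{k+1}-1\}$ for $k\in\N_0$. We define
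\begin{equation}\label{eq:Y}
Y=\Big\{a\in\R^{\N}:\ \|a\|_Y:=\sum_{k=0}^\infty\|a\one_{D_k}\|_0<\infty\Big\}.
\end{equation}
As an $\ell^1$-sum of finite-dimensional Banach lattices, $Y$ is a separable KB-space, and it even has the Schur property.

\begin{theorem}\label{thm:l1-sum}
Assume that $\psi(N)/N\to0$. Then the right shift $S$ on $Y$ is positive, satisfies $\sup_m\|S^m\|\le2$ and is mean ergodic, but it is not weakly almost periodic.

In particular, the KB-space $\ell^1(\ell^q)$ fails \W{} for every $q\in(1,\infty)$.
\end{theorem}
\begin{proof}
The set $D_k+m$ is an interval of $2^k$ integers that starts in some $D_l$ with $l\ge k$. So it lies in $D_l\cup D_{l+1}$, and translation invariance gives $\|S^m(a\one_{D_k})\|_Y\le2\|a\one_{D_k}\|_0$. Summing over $k$ yields $\|S^m\|\le2$. Next,
\[
\|A_Ne_1\|_Y\le\frac1N\sum_{2^k\le N}\psi(2^k)\to0,
\]
because $\psi(2^k)=o(2^k)$. Hence $A_Ne_l=S^{l-1}A_Ne_1\to0$ for all $l$, and $A_N\to0$ strongly by density.

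The orbit of $e_1$ contains the vectors $e_{2^k}$. They are isometrically equivalent to the unit vectors of $\ell^1$ and thus have no weakly convergent subsequence.

If $\|\cdot\|_0$ is the $\ell^q$-norm, then $\psi(N)=N^{1/q}$ and $Y$ can be identified with a projection band in $\ell^1(\ell^q)$. So the last assertion follows from Lemma~\ref{lem:retract}.
\end{proof}

The theorem in \cite{KornfeldLin} is stated for contractions, so one may ask whether a geometric assumption on the operator restores the result on KB-spaces. The next example shows that even invertible isometries can fail. Its norm is modelled on that of the James tree space \cite{James}.

\begin{example}\label{ex:isometry}
Call a finite set $F\subseteq\Z$ \emph{admissible} if it is contained in a translate of $\{2^k:k\in\N_0\}$. Let $Z$ be the completion of the finitely supported sequences on $\Z$ with respect to the lattice norm
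\[
\|a\|=\sup\Big(\sum_i\Big(\sum_{n\in F_i}|a_n|\Big)^2\Big)^{1/2},
\]
where the supremum runs over all finite families of pairwise disjoint admissible sets. Subsets of admissible sets are admissible, so $\|a+b\|^2\ge\|a\|^2+\|b\|^2$ for disjoint $a,b$. Thus $Z$ contains no sublattice isomorphic to $c_0$ and is a KB-space.

The bilateral shift $U$ is a surjective lattice isometry of $Z$. An admissible set meets an interval of $N$ integers in at most $2+\log_2N$ points. Therefore
\[
\|A_Ne_l\|^2\le(2+\log_2N)/N,
\]
and $U$ is mean ergodic. It is not weakly almost periodic, since $\|\sum_ka_ke_{2^k}\|=\sum_k|a_k|$.
\end{example}

\begin{rem}
Endow $\R\times Z$ with the norm $\max\{|t|,\|z\|\}$ and the cone $\{(t,z):t\ge\|z\|\}$, as in \cite[Appendix~A]{GW}. This is an AN-space. The operator $\id_\R\oplus\,U$ on it is a positive mean ergodic isometry which is not weakly almost periodic. So neither the projection band assumption in Corollary~\ref{cor:AN} nor the lattice assumption in Theorem~\ref{thm:domination} can simply be dropped.
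\end{rem}

\subsection{Vector-valued $L^p$-spaces}

We now interchange the roles of the two exponents. Here the inner space can be an arbitrary Banach lattice, and no order completeness is needed.

\begin{theorem}\label{thm:lp-sum}
Let $1<p<\infty$, let $L^p(\mu)$ be infinite-dimensional and let $E$ be a Banach lattice. The following assertions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item The Bochner space $L^p(\mu;E)$ has \W.
\item $E$ is reflexive.
\end{enumerate}
\end{theorem}

The operator in the proof is a vector-valued version of Foguel's operator \cite{Foguel}. Before we construct it, we record a consequence.

\begin{corollary}\label{cor:mixed}
Let $p,q\in[1,\infty)$ and let $L^p(\mu)$ and $L^q(\nu)$ be infinite-dimensional. The KB-space $L^p(\mu;L^q(\nu))$ has \W{} if and only if $p=q=1$ or $p,q>1$.
\end{corollary}
\begin{proof}
In these two cases the space is an $L^1$-space or reflexive, so it has \W. If $p>1=q$, then \W{} fails by Theorem~\ref{thm:lp-sum}. If $p=1<q$, then averaging over disjoint sets of finite positive measure shows that $\ell^1(\ell^q)$ is a positive retract. So \W{} fails by Theorem~\ref{thm:l1-sum}.
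\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp-sum}]
If $E$ is reflexive, then so is $L^p(\mu;E)$, and (i) follows. Assume that $E$ is not reflexive. Then the positive part of its unit ball is not weakly compact, so it contains a sequence $(y_k)_{k\in\N_0}$ without a weakly convergent subsequence.

The space $\ell^p(E)$ is a positive retract of $L^p(\mu;E)$, and $\R$ is a positive retract of $E$. It thus suffices to disprove \W{} for
\[
X=\ell^p(\N_0)\oplus_p\ell^p(\N_0;E).
\]
Let $S$ be the right shift on $\ell^p(\N_0)$ and $B$ the left shift on $\ell^p(\N_0;E)$. Define $C\colon\ell^p(\N_0)\to\ell^p(\N_0;E)$ by $(Ca)_n=a_ny_k$ if $n=2^k$, and $(Ca)_n=0$ if $n$ is not a power of $2$. The operator
\[
T(a,f)=(Sa,\ Bf+Ca)
\]
is positive, and its powers are given by
\[
T^m(a,f)=(S^ma,\ B^mf+C_ma),\qquad C_m=\sum_{i=0}^{m-1}B^{m-1-i}CS^i .
\]
The $i$-th summand contributes to $(C_me_l)_n$ precisely if $l+i=2^k=n+m-1-i$ for some $k$. Hence
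\begin{equation}\label{eq:entries}
(C_me_l)_n=
\begin{cases}
y_k&\text{if } n+l+m-1=2^{k+1}\text{ and }0\le n,l\le2^k,\\
0&\text{if there is no such }k\in\N_0 .
\end{cases}
\end{equation}
We verify the required properties in three steps.

(1) \emph{$T$ is power bounded.} The conditions in \eqref{eq:entries} imply
\begin{equation}\label{eq:k}
2^k\le l+m-1\le2^{k+1}.
\end{equation}
For fixed $m$ and $l$ this leaves at most two values of $k$, and $k$ determines $n$. By symmetry in $n$ and $l$, the matrix of $C_m$ has at most two non-zero entries in each row and in each column. They have norm at most $1$, so Schur's test gives $\|C_m\|\le2$. Thus $\|T^m\|\le3$.

(2) \emph{$T$ is mean ergodic.} We have $T^m(0,f)\to0$ for all $f$, and the Ces\`aro means of $S$ tend strongly to $0$ because $p>1$. Fix $l$ and put $g=\sum_{m=0}^{N-1}C_me_l$. By step~(1), $\sum_n\|g_n\|\le2N$.

For fixed $n$, each $k$ contributes to $g_n$ for at most one $m$, and $2^k\le l+N$ by \eqref{eq:k}. So $\|g_n\|\le1+\log_2(l+N)$. Consequently,
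\[
\|g\|_{\ell^p(E)}\le(2N)^{1/p}\big(1+\log_2(l+N)\big)^{1-1/p}=o(N).
\]
Thus $A_N(e_l,0)\to0$, and $A_N\to0$ strongly by density.

(3) \emph{$T$ is not weakly almost periodic.} For $m=2^{k+1}+1$, formula \eqref{eq:entries} gives $(C_me_0)_0=y_k$. So the image of the orbit of $(e_0,0)$ under the bounded operator $(a,f)\mapsto f_0$ contains all $y_k$. Hence this orbit is not relatively weakly compact.
\end{proof}

\subsection{Lorentz spaces}

Let $\varphi\colon[0,\infty)\to[0,1]$ be continuous, concave and non-decreasing, with $\varphi(0)=0$ and $\varphi(t)=1$ for $t\ge1$. For a measurable function $f$ on $(0,1)$, let $\lambda_f(s)$ be the Lebesgue measure of $\{|f|>s\}$. The Lorentz space $\Lambda_\varphi$ consists of all $f$ with
\[
\|f\|=\int_0^\infty\varphi(\lambda_f(s))\dx s<\infty .
\]
It is a Banach lattice \cite[Section~2.5]{BS}, and it is a KB-space by monotone and dominated convergence. Since $\varphi(t)\ge t$ on $[0,1]$, we have $\|f\|_1\le\|f\|$. For $N\in\N$ and $t\in(0,1]$ we set
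\[
\rho_N(t)=\frac{\varphi(Nt)}{N\varphi(t)} .
\]
By concavity, $\rho_N(t)$ is non-increasing in $N$.

In contrast to Orlicz spaces, order continuity of the norm does not decide the matter here. Instead, the hypothesis of Theorem~\ref{thm:domination} is also necessary.

\begin{theorem}\label{thm:lorentz}
The following assertions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Lambda_\varphi$ has \W.
\item The positive cone of $\Lambda_\varphi$ is mean faithful.
\item Every sequence $t_k\to0$ in $(0,1]$ satisfies
\[
\inf_{N\in\N}\ \limsup_{k\to\infty}\ \rho_N(t_k)>0 .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}
If $\varphi$ is regularly varying at $0$ with index $\alpha\in[0,1]$, then $\Lambda_\varphi$ has \W{} if and only if $\alpha=1$. In particular, $L^{p,1}(0,1)$ fails \W{} for all $1<p<\infty$.
\end{corollary}
\begin{proof}
We have $\rho_N(t)\to N^{\alpha-1}$ as $t\to0$. The space $L^{p,1}$ corresponds to $\varphi(t)=t^{1/p}$ on $[0,1]$.
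\end{proof}

The proof of the theorem rests on the following substitute for additivity of the norm. Part~(b) is classical.

\begin{lemma}\label{lem:lorentz}
\begin{enumerate}[label=(\alph*)]
\item For positive $f_1,\dots,f_N\in\Lambda_\varphi$ we have
\[
\|f_1+\dots+f_N\|\ge\frac1N\sum_{j=1}^N\int_0^\infty\varphi(N\lambda_{f_j}(s))\dx s .
\]
\item Let $(I_n)$ be disjoint intervals in $(0,1)$. The operator that replaces $f$ by its mean on each $I_n$, and by $0$ elsewhere, is a positive contraction on $\Lambda_\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa$ be the measure on $(0,1]$ for which $\kappa((t,1])$ is the right derivative of $\varphi$ at $t>0$. Then $\varphi(t)=\int\min\{t,a\}\dx\kappa(a)$. For a non-increasing integrable function $\lambda\ge0$ on $(0,\infty)$ we have
\[
\int_0^\infty\min\{\lambda(s),a\}\dx s=\inf_{c\ge0}\Big(ac+\int_c^\infty\lambda(s)\dx s\Big).
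\]
Integrating with respect to $\kappa$, we see that $\int_0^\infty\varphi(\lambda(s))\dx s$ depends monotonically on the function $c\mapsto\int_c^\infty\lambda(s)\dx s$. For $\lambda=\lambda_f$ this function is $c\mapsto\|(|f|-c)_+\|_1$.

Assertion~(b) now follows from Jensen's inequality. For~(a) we use that $(\sum_jf_j-c)_+\ge\sum_j(f_j-c)_+$ for $c\ge0$. This gives
\[
\Big\|\sum_jf_j\Big\|\ge\int_0^\infty\varphi\Big(\sum_j\lambda_{f_j}(s)\Big)\dx s,
\]
and concavity of $\varphi$ yields the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lorentz}]
``(ii) $\Rightarrow$ (i)'' This is Theorem~\ref{thm:domination}.

``(iii) $\Rightarrow$ (ii)'' Suppose that $(f_n)_{n\in\N_0}$ is a positive sequence with $\|f_n\|\ge\delta>0$ and
\[
\varepsilon(N):=\sup_m\Big\|\frac1N\sum_{n=m}^{m+N-1}f_n\Big\|\to0 .
\]
Let $\nu_n$ be the measure on $(0,1]$ defined by
\[
\int h\dx\nu_n=\int_{\{s>0:\,\lambda_{f_n}(s)>0\}}h(\lambda_{f_n}(s))\,\varphi(\lambda_{f_n}(s))\dx s .
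\]
Its total mass is $\|f_n\|$, and $\int t\dx\nu_n(t)\le\|f_n\|_1$ since $\varphi\le1$. Lemma~\ref{lem:lorentz}(a) and the additivity of the $L^1$-norm give, for all $m$ and $N$,
\begin{equation}\label{eq:nu}
\frac1N\sum_{n=m}^{m+N-1}\int\rho_N\dx\nu_n\le\varepsilon(N),\qquad
\frac1N\sum_{n=m}^{m+N-1}\int t\dx\nu_n(t)\le\varepsilon(N).
\end{equation}

As in \cite[Lemma~2.2.6]{GW}, we pass to a subsequence with summable errors and collect them in a single majorant. Choose $N_1,N_2,\dots$ with $\varepsilon(N_i)\le4^{-i}\delta$. Fix $k\in\N$ and choose a common multiple $L$ of $N_1,\dots,N_k$ with $\varepsilon(L)\le\delta/k$.

The measure $\nu=\frac1L\sum_{n=0}^{L-1}\nu_n$ has mass at least $\delta$. Splitting $\{0,\dots,L-1\}$ into intervals of length $N_i$, we obtain from \eqref{eq:nu} that $\int\rho_{N_i}\dx\nu\le4^{-i}\delta$ for $i\le k$. Moreover, $\int t\dx\nu(t)\le\delta/k$. So the function
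\[
q_k(t)=kt+\sum_{i=1}^k2^i\rho_{N_i}(t)
\]
satisfies $\int q_k\dx\nu\le2\delta$, and there is $t_k\in(0,1]$ with $q_k(t_k)\le2$. Then $t_k\le2/k$ and $\limsup_k\rho_{N_i}(t_k)\le2^{1-i}$ for every $i$. Hence (iii) fails.

``(i) $\Rightarrow$ (iii)'' Let $(t_k)$ violate~(iii). We show that a space of the form \eqref{eq:Y} is a positive retract of $\Lambda_\varphi$.

After passing to a subsequence, the limits
\[
\psi(N)=\lim_{k\to\infty}\frac{\varphi(Nt_k)}{\varphi(t_k)}\in[1,N]
\]
exist for all $N\in\N$. The quotient $\psi(N)/N$ is non-increasing with infimum $0$, so it tends to $0$. Put $\psi(0)=0$ and
\[
\|a\|_0=\int_0^\infty\psi\big(\#\{n:|a_n|>s\}\big)\dx s
\]
for finitely supported $a$. This is the limit, as $k\to\infty$, of the $\Lambda_\varphi$-norm of a step function which takes the values $a_n/\varphi(t_k)$ on disjoint sets of measure $t_k$. Hence $\|\cdot\|_0$ is a translation invariant lattice norm with $\|e_0\|_0=1$ and $\|e_1+\dots+e_N\|_0=\psi(N)$. By Theorem~\ref{thm:l1-sum} the associated space $Y$ fails \W.

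Since $\varphi$ is continuous at $0$, we can pass to a further subsequence $(t_k)_{k\in\N_0}$ which decreases so fast that $\sum_k2^kt_k\le1$ and
\begin{equation}\label{eq:choice}
\frac{\psi(N)}2\le\frac{\varphi(Nt_k)}{\varphi(t_k)}\le2\psi(N)\quad(N\le2^k),\qquad
\varphi\Big(\sum_{l>k}2^lt_l\Big)\le\frac{\varphi(t_k)}2 .
\end{equation}
Choose disjoint intervals $I_n\subseteq(0,1)$, $n\in\N$, where $I_n$ has length $t_k$ for $n\in D_k$. For $a\in\R^\N$ define
\[
Ja=\sum_{k=0}^\infty g_k,\qquad g_k=\frac1{\varphi(t_k)}\sum_{n\in D_k}a_n\one_{I_n}.
\]
The first part of \eqref{eq:choice} gives $\frac12\|a\one_{D_k}\|_0\le\|g_k\|\le2\|a\one_{D_k}\|_0$.

Fix $s>0$ and write $\lambda_k=\lambda_{g_k}(s)$. Each $\lambda_k$ is either $0$ or lies in $[t_k,2^kt_k]$. In both cases the second part of \eqref{eq:choice} yields
\[
\varphi\Big(\sum_{l\ge k}\lambda_l\Big)-\varphi\Big(\sum_{l>k}\lambda_l\Big)\ge\frac12\varphi(\lambda_k).
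\]
Summing over $k$ and using the subadditivity of $\varphi$, we get
\[
\frac12\sum_k\varphi(\lambda_k)\le\varphi(\lambda_{Ja}(s))\le\sum_k\varphi(\lambda_k).
\]
Integration over $s$ shows that $\frac14\|a\|_Y\le\|Ja\|\le2\|a\|_Y$ for all $a\in\R^\N$, infinite values being allowed.

So $J$ is a lattice isomorphism from $Y$ onto the range of the averaging operator $V$ from Lemma~\ref{lem:lorentz}(b). The operator $R=J^{-1}V$ is positive and satisfies $RJ=\id_Y$. By Lemma~\ref{lem:retract}, $\Lambda_\varphi$ fails \W.
\end{proof}

Our counterexamples all use some translation structure in the space, and we do not know what should replace it in general.

\begin{openproblem}\label{prob}
Is there a condition on the norm and the order of an arbitrary KB-space which is equivalent to \W? Does \W{} pass from a KB-space to its closed sublattices?
\end{openproblem}

\appendix

\section{A Banach lattice with (W) which is not a KB-space}

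Here we show that Theorem~\ref{thm:GG} is false without countable order completeness. There is an infinite connected compact Hausdorff space $K$ such that every bounded operator on $C(K)$ has the form $M_g+V$, where $M_g$ is multiplication by some $g\in C(K)$ and $V$ is weakly compact. Such a space was constructed by Koszmider \cite{Koszmider} under the continuum hypothesis and by Plebanek \cite{Plebanek} in ZFC.

\begin{appendixtheorem}
For such a space $K$, the Banach lattice $C(K)$ has \W, but it is not a KB-space.
\end{appendixtheorem}
\begin{proof}
The space $K$ has no isolated points. So every non-empty open set $O\subseteq K$ supports a sequence of disjoint continuous functions $0\le f_n\le1$ with $f_n(\omega_n)=1$ for suitable $\omega_n\in O$. These functions span a sublattice isomorphic to $c_0$, so $C(K)$ is not a KB-space.

Let $T=M_g+V$ be positive and mean ergodic with $M=\sup_m\|T^m\|<\infty$. We first show that $0\le g\le1$. Take $O$, $f_n$ and $\omega_n$ as above; we may assume that $g(\omega_n)$ converges to a number $\beta$.

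Each operator $T^m-M_g^m$ is weakly compact, and $f_n\to0$ weakly. The Dunford--Pettis property of $C(K)$ thus gives $\|T^mf_n-g^mf_n\|\to0$ as $n\to\infty$. Evaluating at $\omega_n$ we obtain $0\le\beta^m\le M$ for all $m$, so $\beta\in[0,1]$. As $O$ was arbitrary and $g$ is continuous, $0\le g\le1$.

Write $X=C(K)$ and let $\dot T$ be the operator induced by $T''$ on $X''/X$. Since $V''$ maps $X''$ into $X$, the operator $\dot T$ is also induced by $M_g''$. Hence
\[
\|\dot T^m(\id-\dot T)\|\le\|g^m(1-g)\|_\infty\to0 .
\]
Suppose that some orbit of $T$ is not relatively weakly compact. Let $\dot z_j\in X''/X$ be the classes of the vectors from Lemma~\ref{lem:backward}. They form a bounded sequence, and
\[
\dot z_{j+1}-\dot z_j=\dot T^m(\id-\dot T)\dot z_{j+1+m}\qquad\text{for all } m .
\]
So the sequence $(\dot z_j)$ is constant. It almost converges to $0$ by part~(c) of the lemma and therefore vanishes. This contradicts part~(b).
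\end{proof}

\end{document}
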